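# Backward Doubly SDEs at Polynomial Cost and Application to Semilinear SPDEs with Nonlinear Gradient Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a fully implementable Monte Carlo method for systems of stochastic heat equations whose drift and noise are Lipschitz functions of the solution and of its gradient, and for the associated backward doubly stochastic differential equations. The gradient may enter the noise nonlinearly, with any Lipschitz constant in the parabolic range $\alpha<1$. In dimension $d$, accuracy $\varepsilon$ is reached at cost $(d/\varepsilon)^{C\log(2+\kappa)}$, where $\kappa\le d$ is a trace that measures how many directions of the gradient the nonlinearities feel at one point. For bounded $\kappa$ the cost is polynomial in $d$ and $1/\varepsilon$, so there is no curse of dimensionality. The proof approximates a critical singular integral on branching paths, with an error that does not depend on the number of time steps, and shows that most of the resulting recursive calls coincide.

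**MSC Classification (2020):** 60H15, 60H35, 65C05, 65C30.

## 1. Introduction

Parabolic equations whose noise acts on the gradient of the unknown arise in filtering with correlated observation errors, in transport by random velocity fields and in pathwise stochastic control. The space variable is often the state of a diffusion, and its dimension $d$ may be large. We consider, for a random field $u$ with values in $\mathbb R^k$, the stochastic partial differential equation (SPDE)

$$du_t(x)+\big(Lu_t(x)+f(t,x,u_t(x),\nabla u_t\sigma(x))\big)dt+g(t,x,u_t(x),\nabla u_t\sigma(x))\,\overleftarrow{dB}_t=0,\qquad u_T=\Phi. \tag{1.1}$$

Here $L$ generates a diffusion $X$ with diffusion coefficient $\sigma$, the Brownian motion $B$ has dimension $l$, and the arrow denotes the backward Itô integral. The functions $f$ and $g$ are Lipschitz in their last two arguments, and the Lipschitz constant $\alpha$ of $g$ in the last one is less than $1$. Pardoux and Peng [19] associated with (1.1) the backward doubly stochastic differential equation (BDSDE)

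$$Y_s^{t,x}=\Phi(X_T^{t,x})+\int_s^Tf(r,X_r^{t,x},Y_r^{t,x},Z_r^{t,x})dr+\int_s^Tg(r,X_r^{t,x},Y_r^{t,x},Z_r^{t,x})\overleftarrow{dB}_r-\int_s^TZ_r^{t,x}dW_r. \tag{1.2}$$

Bally and Matoussi [5] proved that $u_t(x)=Y_t^{t,x}$ is the weak solution of (1.1).

A first family of numerical methods discretizes space. It can reach high orders, as in Gyöngy and Krylov [12], but the size of the mesh is exponential in $d$. For linear equations one can instead average over stochastic characteristics, as in Milstein and Tretyakov [17].

A second family starts from (1.2). Following Zhang [20] and Bouchard and Touzi [7], Aman [1] discretized time when $g$ does not depend on $z$. Bachouch, Ben Lasmar, Matoussi and Mnif [2] treated the dependence on $z$ and obtained the order $1/2$; see also [4]. They put forward high dimension as the reason for this approach, and left the analysis of an implementable algorithm open. Bachouch, Gobet and Matoussi [3] analysed a regression algorithm without gradient in the noise. Under Lipschitz assumptions its basis is of size exponential in $d$. The deep learning method of [6] works in high-dimensional experiments, without a complexity guarantee.

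For $g=0$, polynomial bounds come from the multilevel Picard method of E, Hutzenthaler, Jentzen and Kruse [8]. They were proved in [15] and [14] when $f$ does not depend on the gradient. Hutzenthaler, Jentzen and Kruse [13] allowed such a dependence for the heat equation, provided the coordinatewise Lipschitz constants have a bounded sum. Neufeld, Nguyen and Wu [18] extended this to variable coefficients. Hutzenthaler and Nguyen [16] showed that the method can fail under a Euclidean Lipschitz condition alone.

Gradient noise obstructs these arguments in two ways.

- They evaluate time integrals at random times. The integral against the given path $B$ has to be summed over all $N$ time steps, and a nested evaluation then loses a factor $N$ at each level.
- The term $g(\nabla u)\overleftarrow{dB}$ has the same order as $Lu\,dt$. Picard iteration converges only geometrically, so about $\log(1/\varepsilon)$ levels are needed. Moreover, the gradient of the heat semigroup has size $(s-t)^{-1/2}$, which is not square integrable. Each of the $\log N$ dyadic time scales therefore contributes equally to the variance.

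Even a loss of $\log N$ per level would make the cost superpolynomial.

In this paper we reduce the loss per level to a constant, for operators $L$ with constant coefficients. We measure the Lipschitz dependence on $z$ by a quadratic form $0\le Q(t,x)\le I$ of trace at most $\kappa$. Theorem 2.2 computes the whole solution $(Y,Z)$ to accuracy $\varepsilon$ at cost $(d/\varepsilon)^{C\log(2+\kappa)}$. It covers systems and every $\alpha<1$, and it requires no differentiability of the data. Bounded $\kappa$ includes the condition of [13] on $f$, and also noises $\sum_j\psi_j(u,\beta_j(x)\cdot\nabla u)\overleftarrow{dB}{}^j$ with nonlinear $\psi_j$ and boundedly many vector fields $\beta_j$. To our knowledge, no polynomial bound was available for an SPDE whose noise is nonlinear in the gradient. The choice $Q=I$ is always allowed, and gives an exponent logarithmic in $d$.

The proof has three ingredients.

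1. We let the iterates depend on the whole path of $W$, and rewrite the scheme with weights that keep it a contraction on this larger space.
2. We start each conditional expectation from a delayed dyadic time and simulate it on a branching tree. This approximates the Picard operator in operator norm, uniformly in $N$.
3. Because of the delay, a short branch never creates a new long one. The number of distinct recursive calls is then bounded by $N^3$ times an exponential of the depth.

Several tools are borrowed. The telescoping over levels is that of [8, 15]. The weights are of Bismut type, as in [10]. Evaluating expensive corrections on coarse time grids appears in [14]. Giles and Haji-Ali [9] used paths that branch at geometrically spaced times. Resolving distant interactions coarsely is the principle of the fast multipole method [11].

Our result is a complexity bound. The constant $C$ is large and grows as $\alpha\uparrow1$, and we make no claim of practical efficiency. We do not treat variable diffusion coefficients, and for $Q=I$ our bound is only quasi-polynomial.

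Section 2 gives the assumptions, the algorithm and the main theorem. Section 3 bounds the time discretization error, Section 4 the Monte Carlo error and Section 5 the cost. Section 6 returns to the SPDE and gives examples. Two energy estimates are proved in the Appendix.

## 2. Preliminaries and notations

### 2.1. Backward Doubly Stochastic Differential Equation

Let $W$ and $B$ be independent Brownian motions on $[0,1]$, with values in $\mathbb R^d$ and $\mathbb R^l$. Let $\mathcal F_t$ be generated by $(W_s)_{s\le t}$ and $(B_s-B_t)_{s\ge t}$. We write $|\cdot|$ for Euclidean and Frobenius norms and $*$ for transposition. For a nonnegative symmetric $d\times d$ matrix $Q$ we put $|z|_Q^2=\operatorname{tr}(zQz^*)$.

We study

$$Y_t=\Phi(W_1)+\int_t^1f(s,W_s,Y_s,Z_s)ds+\int_t^1g(s,W_s,Y_s,Z_s)\overleftarrow{dB}_s-\int_t^1Z_sdW_s, \tag{2.1}$$

where $Y,\Phi,f$ take values in $\mathbb R^k$, $Z$ in $\mathbb R^{k\times d}$ and $g$ in $\mathbb R^{k\times l}$. Section 6 reduces (1.2) with constant forward coefficients to this form.

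**Assumption (H1).** There is $R\ge1$ such that $\Phi$ is $R$-Lipschitz, $|\Phi(0)|\le R$, and for $\varphi\in\{f,g\}$ we have $|\varphi(0,0,0,0)|\le R$ and

$$|\varphi(t,x,y,z)-\varphi(t',x',y,z)|\le R\big(\sqrt{|t-t'|}+|x-x'|\big)(1+|y|+|z|).$$

**Assumption (H2).** There are $K>0$, $\alpha\in[0,1)$, $\kappa\ge1$ and a Borel map $Q(t,x)$ with symmetric values, $0\le Q\le I$ and $\operatorname{tr}Q\le\kappa$, such that

$$|f(t,x,y,z)-f(t,x,y',z')|^2\le K^2\big(|y-y'|^2+|z-z'|^2_{Q(t,x)}\big),$$

$$|g(t,x,y,z)-g(t,x,y',z')|^2\le K^2|y-y'|^2+\alpha^2|z-z'|^2_{Q(t,x)}.$$

**Remark 2.1.** With $Q=I$ and $\kappa=d$, (H2) is the condition of [19]. We may and do assume $K\ge1$ and $\alpha\ge1/2$. Replacing $Q$ by $Q+(I-Q)/d$ and $\kappa$ by $\kappa+1$, we also assume $Q\ge I/d$. Unless stated otherwise, $C$ denotes constants that depend only on $K$ and $\alpha$.

**Theorem 2.1** ([19], Theorem 1.1). *Under (H1) and (H2), equation (2.1) has a unique solution $(Y,Z)$ such that $(Y_t,Z_t)$ is $\mathcal F_t$-measurable and $E[\sup_t|Y_t|^2+\int_0^1|Z_t|^2dt]<\infty$.*

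We also use the usual stability estimate. The Appendix checks that its constant does not depend on the dimensions.

**Lemma 2.1.** *Let $(\tilde Y,\tilde Z)$ solve (2.1) with $f+r^f_t$ and $g+r^g_t$ in place of $f$ and $g$, where $r_t^f,r_t^g$ are $\mathcal F_t$-measurable and square integrable. Then*

$$\sup_tE|Y_t-\tilde Y_t|^2+E\int_0^1|Z_t-\tilde Z_t|^2dt\le CE\int_0^1\big(|r^f_t|^2+|r^g_t|^2\big)dt.$$

### 2.2. The time discretization as a fixed point problem

Let $N=2^J$, $h=1/N$ and $t_i=ih$. Let $\Delta W_i,\Delta B_i$ be the increments over $[t_i,t_{i+1}]$. Put $u_N=\Phi$ and, for $i=N-1,\dots,0$,

$$\begin{aligned}
y_i(x)&=E_W[u_{i+1}(x+\Delta W_i)],\qquad z_i(x)=h^{-1}E_W[u_{i+1}(x+\Delta W_i)\Delta W_i^*],\\
u_i(x)&=y_i(x)+hf(t_i,x,y_i(x),z_i(x))+g(t_i,x,y_i(x),z_i(x))\Delta B_i,
\end{aligned}\tag{2.2}$$

where $E_W$ integrates over $W$ only. The functions $y_i,z_i$ depend on $B$ only through $(\Delta B_r)_{r>i}$.

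A *path* is a sequence $w=(w_r)$ of increments in $\mathbb R^d$. We write

$$w_{<s}=(w_0,\dots,w_{s-1}),\qquad x_s(w)=\sum_{r<s}w_r,\qquad Q_s(w)=Q(t_s,x_s(w)).$$

Under an expectation, $w$ stands for $(\Delta W_r)$. The operator $E_i$ integrates out the $w_r$ with $r\ge i$ and leaves all other variables fixed.

A *field* is a square integrable family $(\phi_s)_{0\le s<N}$ in which $\phi_s$ is a Borel function of $w_{<s}$, of $(\Delta B_r)_{r>s}$, and of auxiliary variables independent of $(W,B)$. The scheme defines the field $\Theta_s=(y_s,z_s)(x_s(w))$. For any field $\theta$ with values in $\mathbb R^k\times\mathbb R^{k\times d}$, let

$$H(\theta)_s=(f,g)\big(t_s,x_s(w),\theta_s\big).$$

Fix $\delta\in(0,1/4]$. For $q\ge1$ and $j\ge0$ set

$$L_q=1+\delta(q-1),\qquad c_q(j)=L_q^{-1}\min\{1,(L_q-j)_+\}.$$

Then $\delta q\le L_q\le q$, $c_q(j)\le1/L_q$ and $\sum_jc_q(j)=1$. For $i<s$, $q=s-i$ and a function $\phi$ of $w_{<s}$, define

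$$\pi_{i,s}(w)=\frac1h\sum_{0\le j<L_q}c_q(j)\,w_{i+j}^*,\qquad A_{i,s}\phi=\big(E_i\phi,\ E_i[\phi\,\pi_{i,s}]\big). \tag{2.3}$$

For a field $H=(F,G)$ with values in $\mathbb R^k\times\mathbb R^{k\times l}$, let

$$(\mathcal KH)_i=\sum_{s=i+1}^{N-1}A_{i,s}\big(hF_s+G_s\Delta B_s\big). \tag{2.4}$$

Finally, let $\Xi_i=\big(E_i\Phi(x_N),\,h^{-1}E_i[\Phi(x_N)w_i^*]\big)$.

**Lemma 2.2.** *We have $\Theta=\Xi+\mathcal KH(\Theta)$.*

*Proof.* Write $H(\Theta)=(F,G)$ and $\chi_s=hF_s+G_s\Delta B_s$. By backward induction,

$$u_{i+1}(x_{i+1})=E_{i+1}\Big[\Phi(x_N)+\sum_{s>i}\chi_s\Big].$$

This gives the identity with $w_i^*/h$ in place of $\pi_{i,s}$. Now $\chi_s$ depends on $w$ only through $x_s$, so $E_i[\chi_sw_r^*]$ is the same for all $r\in[i,s)$. Since the $c_q(j)$ sum to one, the result follows. ∎

### 2.3. Description of the algorithm

**Delayed dyadic times.** For integers $s\ge0$ and $\nu$, put

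$$[s]_\nu=\max\{0,\,2^\nu(\lfloor s/2^\nu\rfloor-1)\}\quad(\nu\ge0),\qquad[s]_\nu=s\quad(\nu<0).$$

This quantity is nonincreasing in $\nu$, and

$$s-2^{\nu+1}<[s]_\nu\le(s-2^\nu)_+\qquad(\nu\ge0). \tag{2.5}$$

**Branching paths.** Let $m\ge1$ and $M=4^m$. A *table of order $m$* is a family of independent $\mathcal N(0,hI)$ vectors $\Gamma_r^{a,e}$. The indices are $0\le r<N$, $1\le a\le2M$, and a binary word $e$ of length at most $J$, possibly empty.

For $0\le i<s<N$ let

$$q=s-i,\quad\mu=\lfloor\log_2q\rfloor,\quad\mu'=(\mu-1)_+,\quad r_0=\tau=[i]_{\mu-m},\quad r_j=[s]_{\mu-1-j}\ \ (j\ge1).$$

Then

$$0\le i-\tau\le2^{1-m}q,\qquad i+L_q\le r_1\le\dots\le r_{\mu'+1}=s. \tag{2.6}$$

To check $i+L_q\le r_1$, note that $r_1=s$ if $\mu\le1$. If $\mu\ge2$, then $r_1>s-2^{\mu-1}\ge i+q/2$ and $L_q\le q/2$.

Given $w_{<i}$, an index $a$ and a word $e\in\{0,1\}^{\mu'}$, define a path of length $s$ by

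$$w_r^{a,e}=w_r\quad(r<\tau),\qquad w_r^{a,e}=\Gamma_r^{a,e_1\dots e_j}\quad(r_j\le r<r_{j+1},\ 0\le j\le\mu'). \tag{2.7}$$

Thus the new paths leave $w$ at time $\tau$ and split in two at each of $r_1,\dots,r_{\mu'}$. The same table serves for all $i$, $s$ and $w$.

**The sampled operator.** By (2.6), $\pi^a=\pi_{i,s}(w^{a,e})$ does not depend on $e$. Put

$$\phi^a=2^{-\mu'}\sum_e\phi(w^{a,e}),\qquad\bar\pi^a=\pi^a\,\mathbf 1\Big\{|\pi^a|^2_{Q_i(w)}\le\frac{2^m\kappa}{hL_q}\Big\},$$

$$\hat A_{i,s}\phi=\frac1M\sum_{a=1}^M\Big(\phi^a,\ (\phi^a-\phi^{M+a})\,\bar\pi^a\Big). \tag{2.8}$$

The operator $\hat{\mathcal K}$ of the table is given by (2.4) with $\hat A$ in place of $A$. It is linear in $H$.

**The recursion.** Fix integers $p,M_0\ge1$. With independent $\mathcal N(0,hI)$ vectors $\Gamma_r^a$, let

$$\hat\Xi_i=\frac1{M_0}\sum_{a=1}^{M_0}\Phi\Big(x_i(w)+\sum_{r=i}^{N-1}\Gamma_r^a\Big)\big(1,\ h^{-1}(\Gamma_i^a)^*\big).$$

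For $0\le j<n$, let $\hat{\mathcal K}^{n,j}$ be the operator of a table of order $p(n-j)$. All tables, the vectors $\Gamma_r^a$, $W$ and $B$ are independent. Set $\Theta^0=0$, $H^{-1}=0$, $H^j=H(\Theta^j)$ and

$$\Theta^n=\hat\Xi+\sum_{j=0}^{n-1}\hat{\mathcal K}^{n,j}\big(H^j-H^{j-1}\big). \tag{2.9}$$

The output is $(Y_i^n,Z_i^n)=\Theta_i^n(\Delta W)$ for $0\le i<N$.

To compute it, we list for $j=n,n-1,\dots,0$ the pairs $(s,w_{<s})$ at which $\Theta^j$ is needed, **removing duplicates**. We then evaluate (2.9) on these lists for $j=0,1,\dots,n$. One unit of cost is an arithmetic operation, a comparison, the drawing of a standard Gaussian variable, or the evaluation of one entry of $\Phi$, $f$, $g$ or $Q$.

With $i(t)=\lfloor Nt\rfloor$, the square error is

$$\mathrm{Error}(Y,Z)=\sup_{0\le t<1}E|Y_t-Y^n_{i(t)}|^2+E\int_0^1|Z_t-Z^n_{i(t)}|^2dt.$$

The following theorem is our main result.

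**Theorem 2.2.** *Assume (H1) and (H2), and let $\varepsilon\in(0,1/2]$. The parameters $\delta,J,p,M_0,n$ can be chosen as functions of $K,\alpha,\kappa,d,\varepsilon$ so that*

$$\mathrm{Error}(Y,Z)\le R^4\varepsilon^2,$$

*and so that, for every realization, the output is computed from the increments of $W$ and $B$ at cost at most*

$$kl\,(d/\varepsilon)^{C\log(2+\kappa)}.$$

*The constant $C$ depends only on $K$ and $\alpha$.*

Replacing $\varepsilon$ by $\varepsilon/R^2$ shows that, for bounded $\kappa$, accuracy $\varepsilon$ costs a polynomial in $d,k,l,R$ and $1/\varepsilon$.

## 3. The discrete time approximation error

The order $1/2$ for Euler schemes is known [2, 4]. We prove it for (2.2) because we need a constant that is polynomial in $d$. In this section $y_i,z_i$ are evaluated at $W_{t_i}$, and $(F,G)=H(\Theta)$.

**Theorem 3.1.** *There is $h_0>0$, depending only on $K$ and $\alpha$, such that for $h\le h_0$*

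$$\sup_{0\le t<1}E|Y_t-y_{i(t)}|^2+E\int_0^1|Z_t-z_{i(t)}|^2dt\le CR^4d^2h, \tag{3.1}$$

$$h\sum_iE\big(|y_i|^2+|z_i|^2+|F_i|^2+|G_i|^2\big)\le CR^2d. \tag{3.2}$$

The proof uses the next lemma, which is established in the Appendix.

**Lemma 3.1.** *Let $\xi_N$ be a square integrable function of $w$. For $i<N$ let*

$$\bar\xi_i=E_i\xi_{i+1},\qquad\zeta_i=h^{-1}E_i[\xi_{i+1}w_i^*],\qquad\xi_i=\bar\xi_i+hF_i'+G_i'\Delta B_i,$$

*where the fields $F',G'$ satisfy*

$$|F'_i|\le K\big(|\bar\xi_i|^2+|\zeta_i|^2\big)^{1/2}+\eta_i,\qquad|G'_i|\le\big(K^2|\bar\xi_i|^2+\alpha^2|\zeta_i|^2\big)^{1/2}+\eta_i.$$

*Put $V_i=E|\xi_{i+1}-\bar\xi_i|^2$. Then $hE|\zeta_i|^2\le V_i$ and, for $h\le h_0$,*

$$\max_iE|\xi_i|^2+\sum_iV_i\le C\Big(E|\xi_N|^2+h\sum_iE\eta_i^2\Big).$$

**Proof of Theorem 3.1.**

*First step: a priori bounds.* By backward induction,

$$|u_i(x)|\le C_i(1+|x|),\qquad|u_i(x)-u_i(x')|\le C_i|x-x'|(1+|x|+|x'|),$$

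with random constants $C_i$ that have all moments. We use these bounds only to justify limits and integrations by parts.

Apply Lemma 3.1 to $\xi_i=u_i(W_{t_i})$, with $\eta_i=R(2+|W_{t_i}|)$. This gives (3.2) and $\max_iE|y_i|^2\le CR^2d$.

Next apply it to $\xi_i=u_i(x+W_{t_i})-u_i(W_{t_i})$, with $\eta_i=R|x|(1+|y_i|+|z_i|)$. By (3.2), the resulting bound is $CR^4d|x|^2$. Divide by $|x|^2$, let $x\to0$ along each coordinate axis, and sum over the axes. Gaussian integration by parts gives $z_i=E_i\nabla u_{i+1}(W_{t_{i+1}})$, so dominated convergence yields

$$\max_{i\ge1}E|\nabla u_i(W_{t_i})|^2+\sum_iE|\nabla u_{i+1}(W_{t_{i+1}})-z_i|^2\le CR^4d^2. \tag{3.3}$$

In particular, $E(|z_i|^2+|F_i|^2+|G_i|^2)\le CR^4d^2$ for each $i$.

*Second step: interpolation.* Let $E^t$ denote conditional expectation given $B$ and $(W_s)_{s\le t}$. For $t\in[t_i,t_{i+1})$ set

$$\tilde Y_t=E^tu_{i+1}(W_{t_{i+1}})+(t_{i+1}-t)F_i+G_i(B_{t_{i+1}}-B_t),\qquad\tilde Z_t=E^t\nabla u_{i+1}(W_{t_{i+1}}).$$

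These variables are $\mathcal F_t$-measurable, as are $F_i$ and $G_i$. We have $\tilde Y_{t_i}=u_i(W_{t_i})$ and

$$E^tu_{i+1}(W_{t_{i+1}})=y_i+\int_{t_i}^t\tilde Z_sdW_s.$$

Hence $(\tilde Y,\tilde Z)$ solves (2.1) with the integrands $f,g$ replaced by $F_{i(t)},G_{i(t)}$. By the first step,

$$\sup_tE|\tilde Y_t-y_{i(t)}|^2+E\int_0^1|\tilde Z_t-z_{i(t)}|^2dt\le CR^4d^2h. \tag{3.4}$$

*Third step: stability.* Let $r_t^f=F_i-f(t,W_t,\tilde Y_t,\tilde Z_t)$ for $i=i(t)$, and define $r_t^g$ in the same way. By (H1) and (H2), both are bounded in norm by

$$C\big(|\tilde Y_t-y_i|+|\tilde Z_t-z_i|\big)+R\big(\sqrt h+|W_t-W_{t_i}|\big)(1+|y_i|+|z_i|).$$

The increment $W_t-W_{t_i}$ is independent of $(y_i,z_i)$. So (3.2) and (3.4) give $E\int_0^1(|r_t^f|^2+|r_t^g|^2)dt\le CR^4d^2h$. Lemma 2.1 and (3.4) now prove (3.1). ∎

## 4. The Monte Carlo error

Put $\Lambda=4K^2$ and $|(y,z)|_i^2=\Lambda|y|^2+|z|^2_{Q_i(w)}$. For $\beta>0$ we use the norms

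$$\|\theta\|^2=h\sum_ie^{\beta t_i}E|\theta_i|_i^2,\qquad\|F\|^2=h\sum_ie^{\beta t_i}E|F_i|^2,\qquad\|(F,G)\|_*=\|G\|+\sqrt{2/\beta}\,\|F\|,$$

where $\|G\|$ is defined like $\|F\|$. Since $\alpha^2\Lambda\ge K^2$, (H2) gives

$$\|H(\theta)-H(\theta')\|_*\le\big(\alpha+K\sqrt{2/\beta}\big)\|\theta-\theta'\|. \tag{4.1}$$

We fix $\delta$ small and $\beta$ large, depending only on $K$ and $\alpha$, so that

$$\rho_0:=\Big(\frac1{1-\delta}+\frac{2\Lambda}\beta\Big)^{1/2}\big(\alpha+K\sqrt{2/\beta}\big)<1. \tag{4.2}$$

Let $\rho=(1+\rho_0)/2$.

**Theorem 4.1.** *Let $h\le h_0$. There is an integer $p\le C\log(2+\kappa)$ such that, for all $n\ge0$,*

$$\|\Theta^n-\Theta\|\le CR\big(\sqrt d\,\rho^n+d\sqrt{N/M_0}\big).$$

### 4.1. Contraction on path-dependent fields

We first reduce estimates on fields to estimates on a single scalar function.

**Lemma 4.1.** *Let $D_{i,s}$ be either $A_{i,s}$ or $\hat A_{i,s}-A_{i,s}$. Suppose that, for every $s$ and every deterministic square integrable scalar function $\phi$ of $w_{<s}$,*

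$$h\sum_{i<s}e^{-\beta(t_s-t_i)/2}E|D_{i,s}\phi|_i^2\le c^2E\phi^2. \tag{4.3}$$

*Define $\mathcal D$ by (2.4) with $D$ in place of $A$. Then $\|\mathcal DH\|\le c\|H\|_*$ for every field $H$ whose auxiliary variables are independent of the table.*

*Proof.* Condition on $B$ and on the auxiliary variables. Then (4.3) applies to each entry of $F_s$ and $G_s$.

The variable $D_{i,s}G_s$ depends on $B$ only through $(\Delta B_r)_{r>s}$. The terms of the stochastic sum are therefore orthogonal:

$$E\Big|\sum_{s>i}D_{i,s}(G_s\Delta B_s)\Big|_i^2=h\sum_{s>i}E|D_{i,s}G_s|_i^2,$$

where the last square is summed over the entries of $G_s$. By the Cauchy–Schwarz inequality,

$$\Big|h\sum_{s>i}D_{i,s}F_s\Big|_i^2\le\frac2\beta\,h\sum_{s>i}e^{\beta(t_s-t_i)/2}|D_{i,s}F_s|_i^2.$$

Multiply both relations by $he^{\beta t_i}$, sum over $i$ and use (4.3). The two parts of $\mathcal DH$ have norms at most $c\|G\|$ and $c\sqrt{2/\beta}\|F\|$. ∎

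In the next two proofs, $s$ and a scalar function $\phi$ of $w_{<s}$ are fixed. We write

$$d_r=E_{r+1}-E_r,\qquad v_r=E(d_r\phi)^2,\qquad\zeta_r=h^{-1}E_r[\phi w_r^*].$$

Orthogonality of martingale differences and Bessel's inequality give

$$hE|\zeta_r|^2\le v_r,\qquad\sum_{r<s}v_r\le E\phi^2. \tag{4.4}$$

For $i'\le i$ and $q=s-i$ we also have

$$E_{i'}[\phi\pi_{i,s}]=\sum_{0\le j<L_q}c_q(j)E_{i'}\zeta_{i+j}. \tag{4.5}$$

**Proposition 4.1.** *For all fields $\theta,\theta'$, we have $\|\mathcal KH(\theta)-\mathcal KH(\theta')\|\le\rho_0\|\theta-\theta'\|$.*

*Proof.* By (4.5), Jensen's inequality and (4.4),

$$h\sum_{i<s}E|E_i[\phi\pi_{i,s}]|^2\le\sum_{r<s}v_r\sum_{j\ge0}c_{s-r+j}(j).$$

Put $L=L_{s-r}$, so that $L_{s-r+j}=L+\delta j$. The inner sum is at most

$$\frac1L\sum_{j\ge0}\min\{1,(L-(1-\delta)j)_+\}\le\frac1{(1-\delta)L}\sum_{j\ge0}\min\{1-\delta,(L-(1-\delta)j)_+\}=\frac1{1-\delta}.$$

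For the first component of $A_{i,s}$,

$$h\sum_{i<s}e^{-\beta(t_s-t_i)/2}E(E_i\phi)^2\le\frac2\beta E\phi^2.$$

Since $Q\le I$, (4.3) holds with $c^2=(1-\delta)^{-1}+2\Lambda/\beta$. We conclude by Lemma 4.1, (4.1) and (4.2). ∎

### 4.2. The error of the sampled operator

The constant in the next estimate does not depend on $N$ or $d$, and the field is only assumed square integrable.

**Proposition 4.2.** *Let $\hat{\mathcal K}$ be the operator of a table of order $m$. For every field $H$ whose auxiliary variables are independent of the table,*

$$\|(\hat{\mathcal K}-\mathcal K)H\|\le C\sqrt\kappa\,2^{-m/2}\|H\|_*.$$

*Proof.* By Lemma 4.1, it suffices to prove

$$h\sum_{i<s}E|\hat A_{i,s}\phi-A_{i,s}\phi|_i^2\le C\kappa2^{-m}E\phi^2. \tag{4.6}$$

Recall that $q$, $\mu$, $\tau$ and the $r_j$ depend on $i$. We compare both terms with

$$A^\circ_{i,s}\phi=\big(E_\tau\phi,\ E_\tau[\phi\pi_{i,s}]\big).$$

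*First step: the delay.* For $r'<s$ let $I(r')=\{i<s:\tau\le r'<i\}$. By (2.6), each $i\in I(r')$ satisfies $1\le i-r'\le2^{1-m}(s-i)$. Hence

$$\#I(r')\le2^{1-m}(s-r'),\qquad s-i\ge\frac{s-r'}2\ \text{ on }I(r'),\qquad\sum_{i\in I(r')}\frac1{L_{s-i}}\le\frac{2^{2-m}}\delta.$$

Since $E_i-E_\tau=\sum_{\tau\le r'<i}d_{r'}$, we get

$$h\sum_iE|(E_i-E_\tau)\phi|^2=h\sum_{r'}v_{r'}\,\#I(r')\le2^{1-m}E\phi^2.$$

Similarly, (4.5), Jensen's inequality and $c_q\le1/L_q$ give

$$h\sum_iE|(E_i-E_\tau)[\phi\pi_{i,s}]|^2\le h\sum_{r'<r<s}E|d_{r'}\zeta_r|^2\sum_{i\in I(r')}\frac1{L_{s-i}}\le\frac{2^{2-m}}\delta E\phi^2.$$

The last inequality uses $\sum_{r'}E|d_{r'}\zeta_r|^2\le E|\zeta_r|^2$ and (4.4). Thus (4.6) holds for $A^\circ-A$.

*Second step: the variance of one tree.* Given $w$, the variables $\phi^1,\dots,\phi^{2M}$ are independent and identically distributed, with mean $E_\tau\phi$. Let $\Sigma_i$ be their conditional variance.

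The quantity $(E_{r_{j+1}}\phi-E_{r_j}\phi)(w^{a,e})$ depends on $e$ only through the node $e_1\dots e_j$. Denote it by $D^{e_1\dots e_j}$. Then

$$\phi^a-E_\tau\phi=\sum_{j=0}^{\mu'}2^{-j}\sum_{e_1,\dots,e_j}D^{e_1\dots e_j}.$$

Terms attached to distinct nodes are orthogonal. Indeed, the table entries of the deeper node, or of either node if the depths agree, do not appear in the other term, and integrating them out gives zero. Therefore

$$E\Sigma_i=\sum_{j=0}^{\mu'}2^{-j}\sum_{r_j\le r<r_{j+1}}v_r. \tag{4.7}$$

We claim that $2^{-j}\le8(s-r)/q$ for $r_j\le r<r_{j+1}$. If $j\le\mu-2$, then (2.5) gives $s-r>2^{\mu-2-j}$, and $q<2^{\mu+1}$ proves the claim. In the remaining case $j=\mu'$, we have $2^{-j}\le4/q$ and $s-r\ge1$.

Moreover, $r\ge\tau$ implies $s-r\le2q$. Using $L_q\ge\delta q$ and $\sum_{q\ge y}q^{-2}\le2/y$, we obtain

$$\sum_{i<s}\frac{E\Sigma_i}{L_{s-i}}\le\frac8\delta\sum_{r<s}(s-r)v_r\sum_{q\ge(s-r)/2}\frac1{q^2}\le\frac{32}\delta E\phi^2. \tag{4.8}$$

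*Third step: the averages.* Condition on $w$, so that $Q=Q_i(w)$ is fixed, and put $S=\kappa/(hL_q)$. The vector $\pi^a$ is centered Gaussian, with

$$E|\pi^a|_Q^2=h^{-1}\operatorname{tr}Q\sum_jc_q(j)^2\le S.$$

Hence $E|\pi^a|_Q^4\le3S^2$ and $E|\pi^a-\bar\pi^a|_Q^2\le3\cdot2^{-m}S$.

By symmetry $\bar\pi^a$ is centered, and it is independent of $\phi^{M+a}$. Also $E[\phi^a\pi^a]=E_\tau[\phi\pi_{i,s}]$. The bias of the second component of (2.8), relative to $A^\circ$, is therefore

$$E\big[(\phi^a-E_\tau\phi)(\bar\pi^a-\pi^a)\big].$$

Its squared $Q$-norm is at most $3\cdot2^{-m}S\,\Sigma_i$. Since $|\bar\pi^a|_Q^2\le2^mS$, the variance of this component is at most $2\cdot2^mS\,\Sigma_i/M=2\cdot2^{-m}S\,\Sigma_i$. The first component is unbiased, with variance $\Sigma_i/M$. Altogether,

$$E|\hat A_{i,s}\phi-A^\circ_{i,s}\phi|_i^2\le\Big(\frac\Lambda{4^m}+\frac{5\kappa2^{-m}}{hL_q}\Big)E\Sigma_i.$$

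Multiply by $h$ and sum over $i$. By (4.8), and by the bound $E\Sigma_i\le E\phi^2$ from (4.7), inequality (4.6) holds for $\hat A-A^\circ$. This completes the proof. ∎

### 4.3. Application to the convergence of the recursion

**Proof of Theorem 4.1.** Let $\mathcal E_n=\|\Theta^n-\Theta\|$ for $n\ge0$, and $\mathcal E_{-1}=\|H(\Theta)\|_*$. By (3.2),

$$a_0:=\max(\mathcal E_{-1},\mathcal E_0)\le CR\sqrt d.$$

The estimator $\hat\Xi$ is an unbiased average of $M_0$ conditionally independent terms. The Cauchy–Schwarz inequality and Gaussian fourth moments give

$$a_1:=\|\hat\Xi-\Xi\|\le CRd\sqrt{N/M_0}.$$

By Lemma 2.2 and (2.9), for $n\ge1$,

$$\Theta^n-\Theta=\hat\Xi-\Xi+\mathcal K\big(H^{n-1}-H(\Theta)\big)+\sum_{j=0}^{n-1}(\hat{\mathcal K}^{n,j}-\mathcal K)(H^j-H^{j-1}).$$

The field $H^j-H^{j-1}$ uses only $\hat\Xi$ and tables whose first index is at most $j$. It is thus independent of the table of $\hat{\mathcal K}^{n,j}$. The constant in (4.1) is less than one, so $\|H^j-H^{j-1}\|_*\le\mathcal E_j+\mathcal E_{j-1}$. Propositions 4.1 and 4.2 yield

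$$\mathcal E_n\le a_1+\rho_0\mathcal E_{n-1}+C_1\sqrt\kappa\sum_{j=0}^{n-1}2^{-p(n-j)/2}(\mathcal E_j+\mathcal E_{j-1}), \tag{4.9}$$

where $C_1$ depends only on $K$ and $\alpha$.

Put $\gamma=(1-\rho_0/\rho)/2$, and let $p$ be the least integer with

$$3C_1\sqrt\kappa\sum_{r\ge1}2^{r(1-p/2)}\le\gamma.$$

Then $p\le C\log(2+\kappa)$.

We show by induction that $\mathcal E_n\le\bar{\mathcal E}_n:=a_0\rho^n+a_1/\gamma$. This holds for $n=-1$ and $n=0$. For $j\le n$ we have $\bar{\mathcal E}_j\le\rho^{j-n}\bar{\mathcal E}_n\le2^{n-j}\bar{\mathcal E}_n$. So the three terms of (4.9) are at most $\gamma\bar{\mathcal E}_n$, $(\rho_0/\rho)\bar{\mathcal E}_n$ and $\gamma\bar{\mathcal E}_n$, whose sum is $\bar{\mathcal E}_n$. ∎

## 5. The cost of the algorithm

A *request* is a pair $(s,w_{<s})$ with $0\le s<N$. Let $\mathcal R_j$ be the set of requests at which $\Theta^j$ is needed to compute the output of level $n$. All statements in this section are deterministic.

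**Theorem 5.1.** *For $0\le j\le n$, we have $\#\mathcal R_j\le8N^3\,2^{14p(n-j)}$.*

To prove this, we count requests at all resolutions simultaneously. Define the *trace* of a request at scale $\nu$ by

$$T_\nu(s,w)=\big(\lfloor s/2^\nu\rfloor,\ w_{<[s]_\nu}\big)\quad(\nu\ge0),\qquad T_\nu(s,w)=(s,w_{<s})\quad(\nu<0).$$

For a finite set $\mathcal R$ of requests put

$$\langle\mathcal R\rangle=\max_{\nu\le J}\,8^\nu\,\#T_\nu(\mathcal R).$$

This quantity is subadditive under unions, and $\#\mathcal R\le8\langle\mathcal R\rangle$.

Given a table of order $m$, the *successors* of $(i,w)$ are the requests $(s,w^{a,e})$ of (2.7), for all $s>i$, $a$ and $e$.

**Lemma 5.1.** *If $\mathcal R'$ is the set of successors of the elements of $\mathcal R$, then $\langle\mathcal R'\rangle\le2^{12m}\langle\mathcal R\rangle$.*

*Proof.* It is enough to bound $8^\nu\#T_\nu(\mathcal R')$ for $-1\le\nu\le J$. We sort the successors $(s,w^{a,e})$ of $(i,w)$ according to $\mu=\lfloor\log_2(s-i)\rfloor$.

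*Short branches: $\mu\le\nu-2$.* Here $s<i+2^{\nu-1}$. By (2.5) and monotonicity in the scale,

$$[s]_\nu\le[i]_{\nu-2}\le[i]_{\mu-m}=\tau.$$

So the increments recorded in $T_\nu(s,w^{a,e})$ are increments of $w$ that are already recorded in $T_{\nu-2}(i,w)$. Given the latter trace, $\lfloor s/2^\nu\rfloor$ takes at most two values. All short branches together thus produce at most

$$2\,\#T_{\nu-2}(\mathcal R)\le128\cdot8^{-\nu}\langle\mathcal R\rangle$$

traces.

*Long branches: $\mu\ge\nu-1$.* Fix $\mu$. The trace $T_{\mu-m}(i,w)$ determines $\tau$ and $w_{<\tau}$. It also confines $s$ to at most $2^{\mu+1}$ consecutive integers. The first component of $T_\nu(s,w^{a,e})$ therefore takes at most $2^{\mu+2-\nu}$ values.

Fix this component. It determines $[s]_{\nu'}$ for all $\nu'\ge\nu$. By (2.7), the increments before time $[s]_\nu$ then depend only on $a$ and on the letters $e_j$ with $\mu-1-j>\nu$. There are $2\cdot4^m$ choices of $a$ and at most $2^{\mu+1-\nu}$ choices of these letters. This value of $\mu$ thus produces at most

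$$16\cdot4^{m+\mu-\nu}\,\#T_{\mu-m}(\mathcal R)\le16\cdot32^m\,2^{\nu-\mu}\,8^{-\nu}\langle\mathcal R\rangle$$

traces.

Summing over $\mu\ge\nu-1$ and adding the short branches, we find

$$8^\nu\#T_\nu(\mathcal R')\le(128+64\cdot32^m)\langle\mathcal R\rangle\le2^{12m}\langle\mathcal R\rangle.\qquad∎$$

**Proof of Theorem 5.1.** The set $\mathcal R_n$ consists of the $N$ requests $(i,\Delta W_{<i})$. For $0\le\nu\le J$ they have $2^{J-\nu}$ traces, so $\langle\mathcal R_n\rangle\le N^3$.

By (2.9), a request of level $j<n$ is a successor of a request of some level $n'>j$, for the table $(n',j)$ or $(n',j+1)$. Both tables have order at most $p(n'-j)$. Lemma 5.1 gives

$$\langle\mathcal R_j\rangle\le2\sum_{n'=j+1}^n2^{12p(n'-j)}\langle\mathcal R_{n'}\rangle.$$

Since $2\sum_{r\ge1}4^{-pr}\le1$, downward induction yields $\langle\mathcal R_j\rangle\le N^32^{14p(n-j)}$. ∎

**Proof of Theorem 2.2.** Take $\delta$ from (4.2) and $p$ from Theorem 4.1. Because $Q\ge I/d$,

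$$\max_iE|Y_i^n-y_i|^2+h\sum_iE|Z_i^n-z_i|^2\le(N+d)\|\Theta^n-\Theta\|^2.$$

Theorems 3.1 and 4.1 therefore give

$$\mathrm{Error}(Y,Z)\le CR^4\Big[\frac{d^2}N+(N+d)\Big(d\rho^{2n}+\frac{d^2N}{M_0}\Big)\Big].$$

First choose a power of two $N\le Cd^2/\varepsilon^2$ such that $h\le h_0$ and the first term is at most $R^4\varepsilon^2/2$. Then choose $n\le C\log(d/\varepsilon)$ and $M_0\le(d/\varepsilon)^C$ so that the remainder is at most $R^4\varepsilon^2/2$.

Let $P=dNM_02^{pn}$, so that $P\le(d/\varepsilon)^{C\log(2+\kappa)}$. Each of the following is bounded by an absolute power of $P$:

- the number of Gaussian variables drawn;
- the total number of requests, by Theorem 5.1;
- the number of successors of one request, which is at most $2nN^24^{pn}$;
- the number of reals in one request, which is at most $Nd+1$.

Duplicates can be removed, and stored values retrieved, by sequential search. This also costs an absolute power of $P$. Once the values at its successors are known, the evaluation of (2.9) at one request costs $kl$ times such a power. The bound on the cost follows. ∎

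## 6. Numerical scheme for the weak solution of the SPDE

### 6.1. Cost of approximating the weak solution

Let $b\in\mathbb R^d$ and $\sigma\in\mathbb R^{d\times d}$ be constant, with $\sigma$ possibly singular. Let

$$L=\tfrac12\operatorname{tr}(\sigma\sigma^*D^2)+b\cdot\nabla,\qquad X_s^{t,x}=x+b(s-t)+\sigma(W_s-W_t).$$

Assume (H1) and (H2) on $[0,T]$, and put $u(t,x)=Y_t^{t,x}$. By [5], this is a version of the weak solution of (1.1).

**Theorem 6.1.** *For $\varepsilon\in(0,1/2]$ and $(t,x)\in[0,T)\times\mathbb R^d$, an approximation $\hat u(t,x)$ can be computed from the increments of $B$ on a uniform grid of $[t,T]$, at cost at most $kl\,(d/\varepsilon)^{C\log(2+\kappa)}$, such that*

$$E|\hat u(t,x)-u(t,x)|^2\le CR^4(1+|x|+|b|+|\sigma|)^4\varepsilon^2.$$

*Here $C$ depends only on $K$, $\alpha$ and $T$.*

*Proof.* Let $\vartheta=T-t$. Rescale both Brownian motions from $[t,T]$ to $[0,1]$. The pair $(Y^{t,x}_{t+\vartheta r},\sqrt\vartheta Z^{t,x}_{t+\vartheta r})$ then solves (2.1) with the data

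$$\tilde\Phi(v)=\Phi\big(x+\vartheta b+\sqrt\vartheta\sigma v\big),$$

$$(\tilde f,\tilde g)(r,v,y,z)=(\vartheta f,\sqrt\vartheta g)\big(t+\vartheta r,\ x+\vartheta rb+\sqrt\vartheta\sigma v,\ y,\ z/\sqrt\vartheta\big).$$

They satisfy (H2) with the same $\alpha$ and $\kappa$, and with $K(1+T)$ in place of $K$. They satisfy (H1) with $CR(1+|x|+|b|+|\sigma|)$ in place of $R$. Take $\hat u(t,x)=Y_0^n$, which does not involve $W$, and apply Theorem 2.2. ∎

The parameters do not depend on $x$. The estimate can therefore be integrated against any weight with a finite fourth moment, which bounds the error in the corresponding weighted $L^2$ space.

### 6.2. Examples

The conditions on $f$ and $g$ can be checked separately. Suppose that $f$ satisfies (H2) with $Q_f$ and $g$ with $Q_g$, and let $\lambda=(1-\alpha^2)/2$. Then both satisfy (H2) with $Q=\lambda Q_f+(1-\lambda)Q_g$, with $K/\sqrt\lambda$ in place of $K$, and with $\alpha/\sqrt{1-\lambda}<1$ in place of $\alpha$.

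**Nonlinear transport noise.** Let the $j$-th column of $g$ be $\psi_j(t,x,y,z\beta_j(x))$. Assume that $\psi_j$ and $\beta_j$ are Lipschitz, that

$$|\psi_j(t,x,y,v)-\psi_j(t,x,y',v')|^2\le K_j^2|y-y'|^2+|v-v'|^2,\qquad\sum_jK_j^2\le K^2,$$

and that the parabolicity condition $\sum_j\beta_j\beta_j^*\le\alpha^2I$ holds with $0<\alpha<1$. Then $Q_g=\alpha^{-2}\sum_j\beta_j\beta_j^*$ has trace at most $l$. For a bounded number of noises, the cost is polynomial in $d$ and $1/\varepsilon$ whenever $R$ is polynomial in $d$. The same holds for any number of noises if $\sum_j|\beta_j(x)|^2$ is bounded and $l$ is polynomial in $d$.

**A noise involving all partial derivatives.** Let $k=l=1$ and $g(x,z)=\sum_{i=1}^d\omega_i(x)\psi(z_i)$. Here $\psi$ is $\alpha$-Lipschitz, and the $\omega_i$ are nonnegative Lipschitz functions with sum at most one. By Jensen's inequality, $Q_g=\operatorname{diag}(\omega_i(x))$ is admissible and has trace at most one.

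**Drivers.** Suppose, as in [13], that the Lipschitz constants $\ell_i$ of $f$ in the coordinates $z_i$ have a bounded sum $\ell$. By the Cauchy–Schwarz inequality, $Q_f=\operatorname{diag}(\ell_i/\ell)$ is admissible. A variable drift term $zb_1(x)$, with $b_1$ Lipschitz and $|b_1|\le K$, is covered by $Q_f=b_1b_1^*/K^2$. Both matrices have trace at most one.

**General Lipschitz coefficients.** Under the Euclidean condition of [19] and [2], take $Q=I$. The cost is then $kl\,(d/\varepsilon)^{C\log(2+d)}$. The exponent of $1/\varepsilon$ is logarithmic in $d$, whereas it grows linearly in $d$ for a full spatial mesh.

## 7. Appendix

### 7.1. Proof of Lemma 2.1

Let $\delta Y=Y-\tilde Y$ and $\delta Z=Z-\tilde Z$. Let $\delta f,\delta g$ be the differences of the integrands in the two equations. The generalized Itô formula ([19], Lemma 1.3) gives

$$E|\delta Y_t|^2+E\int_t^1|\delta Z_s|^2ds=E\int_t^1\big(2\,\delta Y_s\cdot\delta f_s+|\delta g_s|^2\big)ds.$$

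By (H2) and Young's inequality, the integrand on the right is at most

$$C|\delta Y_s|^2+\frac{1+\alpha^2}2|\delta Z_s|^2+C\big(|r_s^f|^2+|r_s^g|^2\big).$$

We absorb the term in $\delta Z$ and apply Gronwall's lemma. ∎

### 7.2. Proof of Lemma 3.1

Conditionally on all variables except $w_i$, the coordinates of $w_i/\sqrt h$ are centered and orthonormal. Bessel's inequality gives $hE|\zeta_i|^2\le V_i$. We also have

$$E|\xi_{i+1}|^2=E|\bar\xi_i|^2+V_i.$$

The variables $\bar\xi_i,F_i',G_i'$ are independent of $\Delta B_i$, so

$$E|\xi_i|^2=E|\bar\xi_i+hF_i'|^2+hE|G_i'|^2.$$

Choose $h_0\in(0,1)$ so small that $\alpha':=4h_0K^2+(1+h_0)\alpha^2<1$. For $h\le h_0$, Young's inequality gives

$$|\bar\xi_i+hF_i'|^2\le(1+h/h_0)|\bar\xi_i|^2+2h_0h|F_i'|^2,$$

$$|F_i'|^2\le2K^2\big(|\bar\xi_i|^2+|\zeta_i|^2\big)+2\eta_i^2,\qquad|G_i'|^2\le(1+h_0)\big(K^2|\bar\xi_i|^2+\alpha^2|\zeta_i|^2\big)+C\eta_i^2.$$

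It follows that

$$E|\xi_i|^2+(1-\alpha')V_i\le(1+Ch)E|\xi_{i+1}|^2+ChE\eta_i^2.$$

The discrete Gronwall lemma bounds $\max_iE|\xi_i|^2$. Summing over $i$ then bounds $\sum_iV_i$. ∎
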